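\documentclass[preprint,prd,noshowpacs,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{Bubble Universes from Any Number of Flat Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We match an arbitrary finite number of flat spaces, in any dimension $D\geq4$, through a network of walls of positive constant tension. The result is an exact solution of Einstein's equations, in general without symmetry, which is spatially closed and geodesically complete. Every wall and every timelike junction of walls is locally de Sitter, with a Hubble rate given by the circumradius of a polytope built from the tensions. Conversely, every globally hyperbolic, null complete universe made of flat cells, positive tension walls and tensionless junctions is a finite quotient of one of these solutions, provided no cell is created or destroyed. We also find all complete Euclidean solutions and obtain a sharp bound on their action.
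\end{abstract}

\maketitle

\section{Introduction}

A universe can carry all of its curvature on thin defects and be exactly empty between them. Guendelman and Portnoy \cite{GP} obtained such a universe by matching Minkowski space to its image under a special conformal transformation. The two spaces meet on one bubble of constant tension, whose induced metric is de Sitter. As we will see, this geometry is the domain wall of Vilenkin and of Ipser and Sikivie \cite{Vilenkin,IS} in conformal coordinates.

These coordinates suggest two questions. Can more than two flat spaces be matched, and what is the most general universe obtained in this way? With three or more spaces the walls meet at junctions, and spherical symmetry is lost. Gravitating junctions have been constructed for intersecting branes \cite{ADDK,CS,CKT} and in an $O(3)$ symmetric instanton with three vacua \cite{Scargill}. We know of no earlier construction or classification of general closed networks.

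Here we give the metric for any number of flat spaces in closed form. We compute the induced geometries and the tensions, and prove that the universe is closed and complete. We then prove the converse stated in the abstract, without assuming symmetry, spatial compactness, or that the cells are finite in number. Finally we treat the Euclidean problem and compare with earlier work. Throughout, $D\geq4$ and the signature is $(-+\cdots+)$.

\section{Many flat spaces related by conformal transformations}
\label{sec:metric}

To treat all the flat spaces on the same footing we place them in the Einstein cylinder $E=\R\times S^{D-1}$. Its points are $(\tau,n)$, its metric is $g_E=-d\tau^2+d\Omega^2$, and $d(n,n')$ is the distance on the unit sphere. We use the standard map of $E$ to the null cone of $\R^{2,D}$, whose product $\ip{\ }{\ }$ has signature $(--+\cdots+)$, and associate a function to each vector $v$:
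\begin{equation}
Y(\tau,n)=(\cos\tau,\sin\tau,n),\qquad f_v=-\ip{v}{Y}.
\end{equation}
For any positive function $F$, the null vector $X=Y/F$ obeys $\ip{dX}{dX}=g_E/F^2$.

A flat space is specified by a point $(\tau_p,n_p)$ of $E$, its spatial infinity, and a scale $\lambda_p>0$. We label it by the null vector $p=\lambda_pY(\tau_p,n_p)$. Then
\begin{equation}\label{fp}
f_p=\lambda_p\left[\cos(\tau-\tau_p)-\cos d(n,n_p)\right],
\end{equation}
and one component of the set $f_p>0$ is the diamond
\begin{equation}
\Delta_p=\{|\tau-\tau_p|<d(n,n_p)\}=I^-(i_p^+)\cap I^+(i_p^-),\qquad i_p^\pm=(\tau_p\pm\pi,-n_p).
\end{equation}
Put $\bar p=Y(\tau_p,-n_p)/2\lambda_p$, so that $\ip{p}{\bar p}=-1$. Coordinates $x=(t,\vec x)\in\{p,\bar p\}^\perp=\R^{1,D-1}$ on $\Delta_p$ are defined by
\begin{equation}\label{Xx}
Y/f_p=X_p(x)\equiv\bar p+x+\tfrac12x^2p .
\end{equation}
Since $\ip{dX_p}{dX_p}=dx^2$, the diamond with the metric $g_E/f_p^2$ is Minkowski space. Its axis $\vec x=0$ is the line $n=-n_p$.

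For a second flat space $q$ define
\begin{equation}\label{kappa}
\kappa_{pq}=\ip{p-q}{p-q}=2\lambda_p\lambda_q\left[\cos(\tau_p-\tau_q)-\cos d(n_p,n_q)\right].
\end{equation}
If $\kappa_{pq}\neq0$, then $q=\frac12\kappa_{pq}X_p(c_q)$ for some point $c_q$. Using $\ip{X_p(x)}{X_p(c)}=-\frac12(x-c)^2$ we get
\begin{equation}\label{Q}
Q_q(x)\equiv\frac{f_q}{f_p}=\frac{\kappa_{pq}}{4}\,(x-c_q)^2 .
\end{equation}
Up to a translation and a dilatation, this is the quadratic denominator of a special conformal transformation. If $\kappa_{pq}=0$, then $Q_q$ is an affine function of $x$ whose gradient is null or zero.

Call a finite set $P$ of $N\geq2$ flat spaces \emph{admissible} if their spatial infinities are mutually spacelike:
\begin{equation}\label{adm}
|\tau_p-\tau_q|<d(n_p,n_q)\qquad(p\neq q).
\end{equation}
Then $k_{pq}=\sqrt{\kappa_{pq}}$ is positive. The spacetime we will study is
\begin{equation}\label{metric}
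M_P=\bigcup_{p\in P}\Delta_p,\qquad g=\frac{-d\tau^2+d\Omega^2}{F^2},\qquad F=\max_{p\in P}f_p .
\end{equation}
A spherical triangle has perimeter at most $2\pi$. On the closure of any $\Delta_q$ we therefore have
\begin{equation}\label{perimeter}
|\tau-\tau_p|\leq d(n,n_q)+d(n_q,n_p)\leq2\pi-d(n,n_p).
\end{equation}
By (\ref{fp}), a point of the closure of $M_P$ has $f_p>0$ only if it lies in $\Delta_p$. In particular $F$ is positive on $M_P$ and vanishes on its boundary.

In the Minkowski coordinates of any one of the spaces the metric reads
\begin{equation}\label{u}
ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu}{u^2},\qquad u=\max\Big\{1,\ \max_{q\neq p}\frac{k_{pq}^2}{4}(x-c_q)^2\Big\}.
\end{equation}
The region where $f_p$ is strictly the largest is flat. It is an intersection of interiors of hyperboloids,
\begin{equation}\label{cell}
C_p=\big\{x:\ (x-c_q)^2<4/k_{pq}^2\ \text{ for all }q\neq p\big\}.
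\end{equation}
It contains $(t,\vec0)$ for all large $|t|$, so all $N$ spaces are present. The walls are the sets where exactly two of the $f_p$ attain the maximum, and the junctions are those where three or more do. Two distinct hyperboloids intersect in codimension at least two, so the junctions have codimension at least two.

The universe of \cite{GP} is the case $N=2$, $D=4$, with $Q=A^2[\vec x^{\,2}-(t+1/A)^2]$ and $k=2|A|$. Exchanging $p$ and $q$ in (\ref{cell}) shows that its outer region, once completed, is also the interior of a hyperboloid. This identifies it with the wall of \cite{Vilenkin,IS}.

A simple family with arbitrary $N$ comes from any polytope in $\R^D$ whose vertices $v_1,\dots,v_N$ lie on a sphere $|v|=H_0$. Taking $p_i=(H_0,0,-v_i)$ and $\tau_i=0$ gives
\begin{equation}\label{polytope}
ds^2=\frac{-d\tau^2+d\Omega^2}{\big(H_0\cos\tau+\max_i v_i\cdot n\big)^2},\qquad k_{ij}=|v_i-v_j| .
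\end{equation}
The flat regions are the Voronoi cells of the directions $v_i$ on $S^{D-1}$, and there is one wall for each edge of the polytope. Walls and junctions sit at fixed $n$, so all of them are timelike. For a general $P$ there may also be spacelike or null junctions, which describe collisions and splittings of walls.

\section{The walls and their timelike junctions are de Sitter spaces}
\label{sec:dS}

Suppose that the spaces of a subset $P'\subset P$, with at least two elements, meet along a timelike curve. Let $V$ be the span of the differences $p-q$ with $p,q\in P'$, and let $m=\dim V$. The functions $f_{p-q}$ vanish on the curve, so $V$ is orthogonal to the null vector $Y$ and to the timelike vector $\dot Y$. Hence $V$ is positive semidefinite, and a null vector in it must be proportional to $Y$. The direction of $Y$ changes along the curve, so $V$ is positive definite.

We can thus write $p=p_*+v_p$ for $p\in P'$, with $v_p\in V$ and a common vector $p_*\perp V$. Since every $p$ is null,
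\begin{equation}
|v_p|^2=-\ip{p_*}{p_*}\equiv H^2,\qquad |v_p-v_q|=k_{pq}.
\end{equation}
The $v_p$ are therefore the vertices of a Euclidean polytope inscribed in a sphere of radius $H$.

Where these spaces meet, $X=Y/F$ satisfies $\ip{p}{X}=-1$ for all $p\in P'$. This means $X=p_*/H^2+Z$, with $Z$ orthogonal to $p_*$ and $V$. The condition that $X$ be null becomes
\begin{equation}
\ip{Z}{Z}=\frac1{H^2},\qquad Z\in\R^{1,D-m},
\end{equation}
and the induced metric is $\ip{dZ}{dZ}$. Thus \emph{the set where exactly the spaces of $P'$ meet is an open part of $(D-m)$-dimensional de Sitter space, whose Hubble rate is the circumradius of the polytope with vertex distances $k_{pq}$.}

For a wall $H=k_{pq}/2$. For a timelike junction of three walls,
\begin{equation}\label{Htriple}
H=\frac{k_1k_2k_3}{\sqrt{(k_1+k_2+k_3)(k_2+k_3-k_1)(k_3+k_1-k_2)(k_1+k_2-k_3)}} .
\end{equation}
When more walls meet in codimension two, the polygon formed by their $k$'s must be inscribed in a circle.

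\section{Surface tensions from the Israel conditions, and Einstein's equations at the junctions}
\label{sec:Israel}

Consider a wall with induced metric $h_{ab}$ and stress tensor $-\sigma h_{ab}$. Let $K^\pm_{ab}$ be its extrinsic curvatures, each computed with the normal pointing out of the corresponding side. The Israel conditions \cite{Israel} are
\begin{equation}\label{Israel}
K^+_{ab}+K^-_{ab}=\frac{8\pi G\sigma}{D-2}\,h_{ab}.
\end{equation}
By (\ref{cell}), both sides of the wall between $p$ and $q$ are interiors of hyperboloids of radius $2/k_{pq}$. So $K^\pm_{ab}=\frac12k_{pq}h_{ab}$, and all components of (\ref{Israel}) hold with the positive constant tension
\begin{equation}\label{sigma}
\sigma_{pq}=\frac{D-2}{8\pi G}\,k_{pq}.
\end{equation}
For the bubble of \cite{GP} this gives $\sigma=|A|/2\pi G$. That is twice the value quoted there, and it agrees with the radius $1/2\pi G\sigma$ of \cite{Vilenkin,IS}.

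We must also check that the junctions need no source. The function $u$ in (\ref{u}) is locally Lipschitz, so the curvature is a well defined distribution \cite{GT}, with
\begin{equation}\label{Ricci}
R_{\mu\nu}=(D-2)\frac{\partial_\mu\partial_\nu u}{u}+\Big[\frac{\Box u}{u}-(D-1)\frac{(\partial u)^2}{u^2}\Big]\eta_{\mu\nu}.
\end{equation}
Only $\partial_\mu\partial_\nu u$ can be singular. Its value on a test function $\psi$ is $-\int\partial_\mu u\,\partial_\nu\psi$. Multiply $\psi$ by a cutoff that removes a tube of radius $\epsilon$ around the junctions. The tube has volume $O(\epsilon^2)$, the cutoff has gradient $O(1/\epsilon)$, and $\partial u$ is bounded, so the integral changes by $O(\epsilon)$. No term is therefore supported on the junctions.

Let $\nu$ be the unit normal to a wall of $C_p$ and $\delta_{pq}$ the delta function of proper distance from it. On the wall $u=1$, and the normal derivative of $u$ jumps by $k_{pq}$. Its contribution to (\ref{Ricci}) is $k_{pq}[(D-2)\nu_\mu\nu_\nu+g_{\mu\nu}]\delta_{pq}$. Altogether,
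\begin{equation}\label{Einstein}
R=2(D-1)\sum_{\rm walls}k_{pq}\delta_{pq},\qquad G_{\mu\nu}=-8\pi G\sum_{\rm walls}\sigma_{pq}h_{\mu\nu}\delta_{pq}.
\end{equation}
So \emph{for every admissible $P$, the metric (\ref{metric}) solves Einstein's equations everywhere, with the walls as its only source.}

We can say exactly which arrays $\sigma_{pq}$ occur, defining $\sigma_{pq}$ by (\ref{sigma}) also for pairs that share no wall. The Gram matrix of $P$ is $\ip{p}{q}=-k_{pq}^2/2$. A symmetric matrix is a Gram matrix in $\R^{2,D}$ if and only if it has at most two negative and at most $D$ positive eigenvalues.

Moreover, null vectors with all $\kappa_{pq}>0$ always give an admissible set. Fix $p$. By (\ref{kappa}) we can choose every other $\tau_q$, which is defined modulo $2\pi$, so that $|\tau_q-\tau_p|<d(n_p,n_q)$. Then $|\tau_q-\tau_r|<2\pi-d(n_q,n_r)$ as in (\ref{perimeter}), and $\kappa_{qr}>0$ gives (\ref{adm}).

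Thus positive numbers $\sigma_{pq}=\sigma_{qp}$ are realized exactly when the matrix $(\sigma_{pq}^2)$, with zero diagonal, has at most two positive and at most $D$ negative eigenvalues. For example, a four-simplex in (\ref{polytope}) gives five mutually adjacent vacua in $D=4$ with ten independent tensions. Multiplying all tensions by a constant divides all lengths by it, so the universe at $\tau=0$ in (\ref{polytope}) can be made arbitrarily small.

\section{The universe is closed and geodesically complete}
\label{sec:complete}

For fixed $n$, condition (\ref{adm}) makes the intervals $|\tau-\tau_p|<d(n,n_p)$ overlap. Hence
\begin{equation}
M_P=\Big\{\min_p\,[\tau_p-d(n,n_p)]<\tau<\max_p\,[\tau_p+d(n,n_p)]\Big\}.
\end{equation}
Both bounds are $1$-Lipschitz in $n$. So $M_P$ is causally convex in $E$ and therefore globally hyperbolic. A Cauchy surface meets each line of constant $n$ once, so it is a sphere $S^{D-1}$.

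Geodesics of a Lipschitz metric exist as $C^1$ curves in the sense of Filippov \cite{Steinbauer}. Those that cross a wall transversally are simply straight lines joined with a continuous tangent. Let $s$ be an affine parameter and $w=F^{-2}dx/ds$. For almost every $s$ the geodesic equation gives
\begin{equation}
\frac{\nabla^Ew}{ds}=-\frac{\varepsilon\,\xi}{F},\qquad \frac{d}{ds}\frac1F=-g_E(\xi,w).
\end{equation}
Here $\varepsilon=0,\pm1$ is the conserved norm of the velocity and $\xi$ is the $g_E$ gradient of $F$. On a wall or junction, $\xi$ is a convex combination of the gradients of the maximal $f_p$.

Measure vectors with $d\tau^2+d\Omega^2$, which has the same connection as $g_E$. Then $|\xi|\leq L$ for a constant $L$, and
\begin{equation}
\Big|\frac{d}{ds}\Big(|w|+\frac1F\Big)\Big|\leq L\Big(|w|+\frac1F\Big).
\end{equation}
On a finite range of $s$, both $|w|$ and $1/F$ remain bounded. Since $F$ vanishes on the boundary of $M_P$, the geodesic and its velocity stay in a compact set, and it can be continued. Thus \emph{all timelike, null and spacelike geodesics of $M_P$ are complete.}

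A \emph{cell} will mean a connected component of the complement of the walls and junctions. We call it \emph{persistent} if it meets every Cauchy surface, that is, if it is neither created nor destroyed.

Each slice $t={\rm const}$ of (\ref{cell}) is an intersection of balls. If no slice is empty, $C_p$ is connected. It contains both ends of the inextendible timelike line $\vec x=0$, so it is then a persistent cell. This holds for all the cells of (\ref{polytope}), which contain their whole axes. It is also an open condition on $P$, since for large $|t|$ it holds uniformly under small changes of $P$. For every $N$ we thus have a family with $N(D+1)$ parameters, modulo the conformal group, in which all cells are persistent.

\section{There are no other complete bubble universes with persistent cells}
\label{sec:unique}

We first say precisely what is being classified. A \emph{bubble universe} is a connected $C^1$ manifold $M$ with a continuous, time oriented Lorentzian metric $g$ and closed sets $\cJ\subset\cW$ such that:

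(a) The walls $\cW\setminus\cJ$ form a nonempty timelike hypersurface with closure $\cW$. The junction set $\cJ$ is a locally finite union of submanifolds of codimension at least two. Outside a closed union of this kind of codimension at least three, $\cJ$ is a submanifold of codimension two, and the walls ending on it cut its neighborhood into finitely many wedges.

(b) Every point has a neighborhood $U$ such that $U\setminus\cW$ has finitely many components. Each of them has Minkowski coordinates for $g$ which extend to $C^1$ functions on $U$.

(c) In these coordinates the walls are smooth, and they obey (\ref{Israel}) with $\sigma>0$.

Continuity of $g$ at $\cJ$ expresses that the junctions have no conical deficit, and so no tension. Every $M_P$ satisfies (a)--(c), because its walls and junctions are semialgebraic in each diamond. We will see that $g$ is always locally of the form $g_E/F^2$. Its null geodesics are then those of $E$, with affine parameter $ds=d\tau/F^2$. We will prove the following.

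\emph{Let $M$ be a globally hyperbolic bubble universe whose null geodesics are complete. Then its Cauchy surfaces are compact and are finitely covered by $S^{D-1}$. If every cell is persistent, then $M$ is isometric to $M_P/\Gamma$. Here $P$ is an admissible set, unique up to a conformal transformation of $E$, and $\Gamma$ is a finite group of conformal transformations that permutes $P$ and acts freely on $M_P$.}

\subsection{Every wall is a hyperboloid}

Put $k=8\pi G\sigma/(D-2)$ and solve (\ref{Israel}) by $K^\pm_{ab}=\frac12kh_{ab}\pm B_{ab}$. Both sides are flat, so the Gauss equation gives the same value to $K_{ac}K_{bd}-K_{ad}K_{bc}$ on each. Since $k\neq0$,
\begin{equation}
h_{ac}B_{bd}+h_{bd}B_{ac}-h_{ad}B_{bc}-h_{bc}B_{ad}=0 .
\end{equation}
One contraction gives $(D-3)B_{ab}+h_{ab}B^c{}_c=0$, and a second gives $B^c{}_c=0$. As $D\geq4$, we get $B_{ab}=0$.

The Codazzi equation now makes $k$ constant. On either side, with $\nu$ the outward normal, $x-2\nu/k$ is then a constant $c$ along the wall. So the wall lies on $(x-c)^2=4/k^2$, with the cell inside. The two sides are glued by a local isometry of hyperboloids, which is a Lorentz transformation about their centers. A neighborhood of any wall point is therefore isometric to one in $M_{\{p,q\}}$ with $k_{pq}=k$. The isometry is $C^1$, because it matches the tangents and the unit normal of the wall.

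\subsection{The flat spaces fit into one Einstein cylinder}

Call a \emph{chart} the map $X=Y/F$ pulled back by such an isometry or, inside a cell, by a local isometry to some $\Delta_p$. A chart is continuous, and its ray $[X]$ is $C^1$.

The group $O(2,D)$ is transitive on nonzero null vectors, and the stabilizer of $p$ is the Poincar\'e group of $\Delta_p$. So two charts in a cell differ locally by a unique constant element of $O(2,D)$. A chart extends uniquely across a wall, since the hyperboloid determines $q$ through (\ref{Q}). Charts can therefore be continued along all paths in $M\setminus\cJ$.

Continuation around a junction of codimension two takes $X$ to $\Theta X$, with $\Theta\in O(2,D)$. We claim that $\Theta=1$. By (b), the chart in each wedge extends in a $C^1$ way to the junction. The values of $X$ and of the derivative of $[X]$ agree across each wall, and hence, in the limit, on the junction. At every point of the junction we thus have $\Theta X=X$ and $(\Theta-1)dX\propto X$. The derivatives of $X$ together with $X$ span $X^\perp$, so
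\begin{equation}\label{hol}
(\Theta-1)X^\perp\subset\R X .
\end{equation}
The junction has dimension $D-2\geq2$ and is immersed by $[X]$. It therefore contains three points with linearly independent $X_1,X_2,X_3$. By (\ref{hol}), $\Theta-1$ vanishes on each $X_i^\perp\cap X_j^\perp$ with $i\neq j$. These three subspaces span $\R^{2,D}$, because the three planes ${\rm span}(X_i,X_j)$ have only $0$ in common. Hence $\Theta=1$.

Pass to the universal cover $\tM$. By general position, loops in the complement of the junctions are generated by small loops around their codimension two part. There is thus a single valued chart on that complement, unique up to $O(2,D)$.

It extends to any point $y$ of a junction. By (b), $X$ and $d[X]$ have limits at $y$ from each of the finitely many adjacent components. Two components that share wall points arbitrarily near $y$ give the same limits. All adjacent components are linked by such pairs, since the junctions do not disconnect a small ball.

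Lifting $[X]$ to $E$, we obtain a $C^1$ local diffeomorphism, which we take to preserve time orientation:
\begin{equation}
\Phi:\tM\to E,\qquad g=\Phi^*g_E/F^2 .
\end{equation}
The function $F$ is continuous and positive. Each cell $C$ has a flat space $p$ with $\Phi(C)\subset\Delta_p$ and $F=f_p$ on $C$. Near a wall point $F=\max(f_p,f_q)$, with $\kappa_{pq}>0$.

\subsection{Positive tension gives convexity}

Fix a cell $C$ with flat space $p$, and put $u=F/f_p$ on $\Phi^{-1}(\Delta_p)$. In a cell with flat space $q$ we have $u=Q_q$, whose second derivative along a straight line of direction $e$ is $\kappa_{pq}e^2/2$. Near a wall, $u$ is the maximum of two such functions.

It follows that $u$ is convex along any lifted null segment that avoids the junctions. Almost all parallel segments avoid them, so by continuity $u$ is convex along every lifted null segment. If $\kappa_{pq}\geq0$ for all the cells, the same argument applies to spacelike segments.

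Let $x$ be a point of $C$ or of one of its walls. Then $u$ has the local minimum $1$ at $x$. Along any null geodesic through $x$ we therefore have $F\geq f_p$, as long as its image stays in $\Delta_p$. Its affine length over a bounded part of the Minkowski line is then finite, so by completeness it cannot end there. We conclude:

(I) Every null line of $\Delta_p$ through $\Phi(x)$ lifts in its entirety to a null geodesic through $x$.

\subsection{The universe is closed}

The passage from refocusing light rays to a spherical Cauchy surface is due to Rossi Salvemini \cite{Rossi}. We include the argument in the form we need.

Take a null geodesic that crosses a wall between $p$ and $q$ transversally. Along its image, $f_p$ and $f_q$ are sinusoids in $\tau$. At the crossing they have equal values and different derivatives. They are thus positive on two different overlapping intervals of length $\pi$. By (I) the geodesic covers both, so it contains points $x_0,x_1$ separated by $\Delta\tau=\pi$.

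All future null geodesics of $E$ from $\Phi(x_0)=(\tau_0,n_0)$ pass through $\Phi(x_1)$. Consider the null directions at $x_0$ whose geodesics reach $x_1$. This set is open, because $\Phi$ is a local diffeomorphism. It is closed, because these geodesics stay in the compact set $J^+(x_0)\cap J^-(x_1)$. So it contains every direction.

These geodesics form a compact set which $\Phi$ maps bijectively onto the graph $\tau=\tau_0+d(n,n_0)$. Then $\Phi$ is injective on a neighborhood of this set. A nearby smooth spacelike graph therefore lifts to a spacelike sphere $\Sigma\subset\tM$.

Project $\Sigma$ along the flow of $\partial_\tau$ to a Cauchy surface of $\tM$. This is a covering of a simply connected manifold, so $\Sigma$ meets each flow line exactly once. Hence $\Sigma$ separates $\tM$, and causal curves cross it in one direction only. Being compact, it lies between two Cauchy surfaces, so it is itself a Cauchy surface. The preimage of a Cauchy surface of $M$ is homeomorphic to $\Sigma$. This proves the first assertion and shows that $\Gamma=\pi_1(M)$ is finite.

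Different flow lines are mapped to different values of $n$, so $\Phi$ is injective. From now on we regard $\tM$ as an open subset of $E$. A causal curve heading toward $\Sigma$ cannot leave $\tM$ before reaching it. This gives the following statement and its time reverse:

(II) If $y\in\tM$, then every point of $E$ in the causal past of $y$ and in the future of $\Sigma$ belongs to $\tM$.

\subsection{Persistent cells determine the metric}

Assume now that the cells of $M$ are persistent. A Cauchy time function of $M$ takes all values on each cell, and so does its lift on each cell of $\tM$. Since the Cauchy surfaces of $\tM$ are compact, its cells are also persistent. They all meet $\Sigma$, so by (b) they are finite in number. Let $P$ be the set of their flat spaces. As $P$ is finite, $|dF/d\tau|\leq L$ along null geodesics, for some constant $L$.

Fix a cell $C$ with flat space $p$, and take $x_j\in C$ with Cauchy time tending to $+\infty$. A subsequence converges to a point $z$ in the closure of $\Delta_p$. This point lies outside $\tM$ and in the future of $\Sigma$. By (II), $J^+(z)$ is disjoint from $\tM$.

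Suppose $f_p(z)>0$, and choose $0<\epsilon<f_p(z)/2L$. From $x_j$ follow a null geodesic for $\Delta\tau=\epsilon/2$, and then one with the opposite spatial direction for another $\epsilon/2$. For large $j$, $F$ stays bounded away from zero on this path, so by completeness the path lies in $\tM$. It ends at $x_j$ shifted by $\epsilon$ in $\tau$, which is in $I^+(z)$ for large $j$. This is a contradiction, so $z\in\partial\Delta_p$.

If $z$ were $i_p^-$ or a point of past null infinity, $J^+(z)$ would contain a half space of $\Delta_p$ bounded by a null plane. The light cone of any point of $C$ enters such a half space, in contradiction with (I). Hence $\tau_z-\tau_p=d(n_z,n_p)$, which implies $i_p^+\in J^+(z)$ and $i_p^+\notin\tM$.

The future light cone of $x_j=(\tau_j,n_j)$ meets the axis of $\Delta_p$ at
\begin{equation}\label{yj}
y_j=\big(\tau_j+\pi-d(n_j,n_p),\,-n_p\big)\longrightarrow i_p^+ ,
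\end{equation}
and $y_j\in\tM$ by (I). By (II), the part of $I^-(i_p^+)$ in the future of $\Sigma$ lies in $\tM$. Together with the time reversed statement, this gives $\Delta_p\subset\tM$. It also shows that no $i_q^+$ lies in $I^-(i_p^+)$. Thus
\begin{equation}\label{weak}
|\tau_p-\tau_q|\leq d(n_p,n_q),\qquad\kappa_{pq}\geq0\qquad(p,q\in P).
\end{equation}

By (\ref{weak}), $u$ is convex along all spacelike and null segments of $\Delta_p$. Given $y\in\Delta_p$, a Cauchy surface through $y$ meets $C$ at some point $x$. The segment from $x$ to $y$ is not timelike, and $u=1$ near $x$, so $u(y)\geq1$. Therefore $F\geq f_p$ on all of $\Delta_p$.

On the other hand, every point of $\tM$ is in the closure of some cell. There $F=f_q>0$, so the point lies in $\Delta_q$. Inequality (\ref{perimeter}) needs only (\ref{weak}), and we obtain
\begin{equation}
\tM=\bigcup_{p\in P}\Delta_p,\qquad F=\max_{p\in P}f_p .
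\end{equation}

It remains to exclude $\kappa_{pq}=0$ for $q\neq p$. If $Q_q$ is constant, (\ref{weak}) shows that the two spaces have the same diamond. Each attains the maximum somewhere, so $q=p$. Otherwise $Q_q$ is affine with a nonzero null gradient, and so it depends on $t$.

Let $O\subset\Delta_p$ be the set where $Q_r<1$ for all $r$ with $\kappa_{pr}>0$. It has convex time slices, and it contains $C$ as well as $(t,\vec0)$ for large $|t|$. There is at least one such $r$, since $C$ has a wall, so $|\vec x|\leq|t|+{\rm const}$ on $C$. By (\ref{yj}), $t_j+|\vec x_j|\to+\infty$, and hence $t_j\to+\infty$. The same holds toward the past, so $C$ meets every time slice.

Choose $t$ with $(t,\vec0)\in O$ and $Q_q(t,\vec0)>1$. This point is outside the closure of $C$, but in the same component of $O$ as $C$. Since junctions do not disconnect, $C$ has a wall inside $O$. On that wall $Q_r=1$ for some $r$ with $\kappa_{pr}>0$, which contradicts the definition of $O$.

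So $P$ is admissible and $\tM=M_P$. The chart is unique up to $O(2,D)$. Hence $P$ is unique up to a conformal transformation, and the deck transformations are conformal maps that permute $P$. This completes the proof. It also shows that the criterion of nonempty time slices in Section \ref{sec:complete} is necessary, as well as sufficient, for all cells of $M_P$ to be persistent.

\section{Euclidean extension and the quantum creation problem}

When all $\tau_p=0$, the surface $\tau=0$ is a moment of time symmetry. Put $\tau=i\tau_E$ and $\omega=(n/\cosh\tau_E,\tanh\tau_E)\in S^D$. Then (\ref{metric}) becomes
\begin{equation}\label{euclid}
ds^2=\frac{d\Omega_D^2}{F^2},\qquad F=\max_pf_p,\qquad f_p=\lambda_p(1-\omega\cdot\omega_p),
\end{equation}
with $\omega_p=(n_p,0)$ on the equator. Half of this compact space joins the Lorentzian solution at $\tau=0$, where the extrinsic curvature vanishes on both sides.

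More generally, take any $N\geq2$ distinct points $\omega_p\in S^D$. The calculations of Sections \ref{sec:metric} and \ref{sec:Israel} apply with $\R^{1,D+1}$ in place of $\R^{2,D}$, $Y=(1,\omega)$, and $\Delta_p=S^D\setminus\{\omega_p\}$. They show that (\ref{euclid}) solves the Euclidean equations, with $k_{pq}=\sqrt{\lambda_p\lambda_q}\,|\omega_p-\omega_q|$. A cell may now be empty, in which case we drop it from $P$.

\emph{Every complete Riemannian manifold satisfying the Euclidean version of (a)--(c) is a finite quotient of (\ref{euclid}).} Indeed, the first two steps of Section \ref{sec:unique} do not depend on the signature, and give $\Phi:\tM\to S^D$. Now $\kappa_{pq}\geq0$ automatically, so $u$ is convex along all straight lines. As in (I), every ray of $\Delta_p$ from a point of the cell or of its walls lifts, with $F\geq f_p$ along it. These lifts define an inverse branch of $\Phi$ on $\Delta_p$.

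At a wall point we obtain two such branches, on $S^D\setminus\{\omega_p\}$ and on $S^D\setminus\{\omega_q\}$. They agree near that point, and hence on their connected overlap. Together they give an inverse branch on $S^D$, whose image is open and closed. So $\Phi$ is a diffeomorphism. By compactness the cells and the deck transformations are finite in number, and $F=\max f_p$.

Let $\mathcal A_{pq}$ be the area of the wall between $p$ and $q$. By (\ref{Einstein}), the action of (\ref{euclid}) is
\begin{equation}
S_E=-\frac1{16\pi G}\int R\,dV+\sum_{\rm walls}\sigma_{pq}\mathcal A_{pq}=-\frac1{8\pi G}\sum_{\rm walls}k_{pq}\mathcal A_{pq}.
\end{equation}
For two spaces with tension $\sigma$ this is
\begin{equation}
S_2(\sigma)=-\frac{{\rm Vol}(S^{D-1})}{4\pi G}\Big(\frac{D-2}{4\pi G\sigma}\Big)^{D-2},
\end{equation}
which in $D=4$ is the known value $-1/8\pi G^3\sigma^2$ \cite{CCG}.

Different networks can be compared without computing any areas. Put $\phi=F^{-(D-2)/2}$, and let $\mathcal L=-\frac{4(D-1)}{D-2}\nabla^2+D(D-1)$ be the conformal Laplacian of the unit sphere. Then $R\,dV=\phi\,\mathcal L\phi\,d\Omega_D$. By (\ref{Einstein}), $\mathcal L\phi$ is a nonnegative measure, and
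\begin{equation}
S_E=-\frac{\mathcal E(\phi)}{16\pi G(D-1)},\qquad \mathcal E(\phi)=\int_{S^D}\Big[\frac{4(D-1)}{D-2}|\nabla\phi|^2+D(D-1)\phi^2\Big].
\end{equation}
If a second solution has $F'\leq F$, then $\phi'\geq\phi$ and
\begin{equation}\label{mono}
\mathcal E(\phi')-\mathcal E(\phi)=\mathcal E(\phi'-\phi)+2\int(\phi'-\phi)\,\mathcal L\phi\ \geq0,
\end{equation}
with equality only if $F'=F$. So adding a flat space with a nonempty cell strictly raises the action. In particular $S_E\geq S_2(\sigma_{pq})$ for every pair in $P$.

For a bound in the other direction, let $p,q$ be the pair, adjacent or not, with the largest value $\sigma_{pq}=\sigma_{\max}$. Since $f_r=\frac12\lambda_r|\omega-\omega_r|^2$, Ptolemy's inequality for the points $\omega,\omega_p,\omega_q,\omega_r$ reads
\begin{equation}
k_{pq}\sqrt{f_r}\leq k_{rq}\sqrt{f_p}+k_{rp}\sqrt{f_q}.
\end{equation}
Hence $F\leq4\max(f_p,f_q)$. Applying (\ref{mono}) to the solution $\{4p,4q\}$, we find for every $N$
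\begin{equation}\label{bound}
S_2(\sigma_{\max})\ \leq\ S_E\ \leq\ 4^{-(D-2)}S_2(\sigma_{\max})<0 .
\end{equation}
The first inequality is an equality exactly when $N=2$. We do not claim that the second is sharp. The no-boundary weight $e^{-S_E}$ \cite{HH} thus decreases when a vacuum is added, while the tunneling weight $e^{-|S_E|}$ \cite{Vtunnel} increases. These statements concern the classical exponents only.

\section{Discussion and conclusions, relation to earlier work and to dark energy}

The bubble of \cite{GP} is the first member of the family (\ref{metric}). Up to finite quotients, this family contains every globally hyperbolic, null complete bubble universe with persistent cells. Nontrivial quotients occur. In $D=4$, take the $v_i/H_0$ in (\ref{polytope}) to be the 120 unit quaternions of the binary icosahedral group, which acts freely on $S^3$ by multiplication. The quotient is a Poincar\'e dodecahedral universe with a single flat cell.

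Persistence cannot be dropped. Take three spaces with $\tau_p=\tau_q=\tau_r=0$ and choose their scales so that $k_{qr}>k_{pq}+k_{pr}$. In the coordinates of $p$ one has $k_{qr}=\frac12k_{pq}k_{pr}|c_q-c_r|$, so the two balls in (\ref{cell}) have disjoint closures at $t=0$. Near $\tau=0$ the metric is then that of $M_{\{q,r\}}$. Using $M_{\{q,r\}}$ for $\tau\leq0$ and $M_{\{p,q,r\}}$ for $\tau\geq0$ gives a universe in which a heavy wall splits into two light ones. It is globally hyperbolic and complete by the argument of Section \ref{sec:complete}. It is not of the form $M_P$, since the space $p$ is absent in the past.

The closest earlier constructions are the following. Cs\'aki and Shirman \cite{CS}, following \cite{ADDK}, joined anti-de Sitter regions around a static junction using a piecewise linear inverse conformal factor. Equation (\ref{u}) is a piecewise quadratic version of that idea. Maximally symmetric curved intersections were studied in \cite{CKT}. Scargill \cite{Scargill} added gravity to the three-vacuum instantons of \cite{Czech}. He allows vacuum energies and a junction tension, which we do not, but treats one junction with $O(3)$ symmetry. Chakrabarti \emph{et al.} \cite{gates} recently obtained complete universes from any number of de Sitter regions. There all the regions share a single wall, so for more than two the spacetime is not a manifold.

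On the mathematical side, the map $\Phi$ is Kuiper's developing map \cite{Kuiper}, extended here across walls and junctions. Cell decompositions defined by null vectors go back to Epstein and Penner \cite{EP}, and related spherical Voronoi partitions describe soap bubble clusters in a fixed background \cite{MN}.

Finally, the proposal of \cite{GP} to obtain dark energy from flat embedding spaces extends to higher codimension. By Section \ref{sec:dS}, every four dimensional timelike wall or junction of $M_P$ is de Sitter, in any $D\geq5$, with no cosmological constant in the bulk. For a triple junction in $D=6$, the expansion rate is fixed by the three wall tensions through (\ref{Htriple}) and (\ref{sigma}). A circumradius is at least half of any edge, so a small expansion rate requires all the walls that meet there to be light.

\end{document}
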